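\documentclass[12pt,leqno,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}

\title[Diophantine property: a short proof]%
{A short proof of the Diophantine property for affine maps of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{affine group, Diophantine property, Hausdorff dimension, maximum principle}
\subjclass[2020]{22E25, 11C08, 11J83}

\begin{document}

\begin{abstract}
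Varj\'u proved that the maps $z\mapsto xz$ and $z\mapsto z+1$ form a
Diophantine pair for all complex $|x|>1$ outside a set of Hausdorff
dimension $0$. We give a short, self-contained proof of this theorem.
Polynomials are sorted by their first Taylor coefficient that is not small,
and one application of the maximum principle takes the place of the
estimates on the number and position of their roots.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Consider two elements $\g_1,\g_2$ of a group $G$ that carries a metric $d$.
For $l\ge1$, let $W_l$ consist of the products of at most $l$ factors taken
from $\{\g_1^{\pm1},\g_2^{\pm1}\}$, and put
\[
d_l:=\min\{d(g,1):g\in W_l,\ g\ne1\}.
\]
The pair $\g_1,\g_2$ is called \emph{Diophantine} if, for some $\beta>0$,
\[
d_l\ge|W_l|^{-\beta}\qquad\text{for all }l\ge1.
\]
The notion is due to Gamburd, Jakobson and Sarnak \cite{GJS}.

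In $(\R,+)$ this is a classical condition: the pair $x,1$ is Diophantine
unless $x$ is a Liouville number, and the Liouville numbers form a set of
Hausdorff dimension $0$.

Non-commutative groups are harder. It is observed in \cite{GJS} that pairs
in $\SU(2)$ with algebraic entries are Diophantine, and it is asked whether
almost all pairs are. One reason for interest in the question is the role of
this condition in the spectral gap theorem of Bourgain and Gamburd \cite{BG}.
For almost all pairs in $\SO(3)$, Kaloshin and Rodnianski \cite{KR} obtained
the weaker estimate $d_l\ge D^{-l^2}$. Aka, Breuillard, Rosenzweig and
de~Saxc\'e \cite{ABRS} characterized the nilpotent Lie groups in which almost
all tuples are Diophantine. Solomyak and Takahashi \cite{ST} proved an
analogous property for almost all tuples of positive matrices, for words
that involve no inverses.

This note concerns the affine group of the complex line,
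\[
G=\left\{\mat ab01:a,b\in\C,\ a\ne0\right\},
\]
and the pairs
\begin{equation}\label{equation:generators}
\g_1=\mat x001,\qquad\g_2=\mat1101.
\end{equation}
We let $d(g,h)$ be the largest modulus of an entry of $g-h$. Any Riemannian
metric on $G$ is comparable to $d$ near $1$ and gives the same Diophantine
pairs. Our aim is a simpler proof of the following result.

\begin{thm}[Varj\'u \cite{Var}]\label{theorem:main}
The pair \eqref{equation:generators} is Diophantine for every
$x\in\C$ with $|x|>1$, apart from a set of Hausdorff dimension $0$.
\end{thm}

We keep the plan of \cite{Var}. The problem is reduced to one about integer
polynomials, these are divided into classes indexed by an integer $k$, and
each class is counted by taking differences and rounding the coefficients.
All of these ideas are Varj\'u's.

What changes is the definition of the classes, and with it the analysis.
In \cite{Var}, the index $k$ measures how well a sublevel set of the
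polynomial can be covered by disks. To use this information, one bounds the
number of large roots by Jensen's formula, partitions an annulus into small
regions, spreads smallness from a point to a region by a root-by-root
comparison and Jensen's formula again, and then bounds a difference of two
polynomials from below at a point chosen away from its roots
\cite[Lemmas 4--6]{Var}. Here $k$ is the index of the first Taylor
coefficient that is not small. Smallness on a disk then follows from the
triangle inequality, and the lower bound follows from the maximum principle
for one explicit rational function. No partition is needed, and roots appear
only once, as the centers of the covering disks. In the final count, a
geometric series replaces Stirling's formula.

The tools are all standard. Sorting parameters by a derivative that is not
small is the idea of higher order transversality, used by Hochman
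\cite[Section 5.4]{Hoc} and in \cite{ST}; there the order is bounded, while
here it is not. Lemma \ref{lemma:lower} is an instance of the classical
two-constants estimate. For related results on polynomials and power series
with restricted coefficients, see \cite{BBBP} and \cite{BEK}.
The proof below does not depend on any of the papers cited.

\section{Outline}
\label{section:outline}

Recall why the Liouville numbers have dimension $0$. If a sequence of disks
has radii $r_i$ with $\sum r_i^\alpha<\infty$, then the points lying in
infinitely many of the disks form a set of $\alpha$-dimensional Hausdorff
measure zero. One applies this to the disks of radius $q^{-A}$ around the
fractions $p/q$ in a bounded interval, with $A$ large.

We use the same principle, with the fractions replaced by the roots of the
polynomials in
\[
\cP_n:=\Big\{\sum_{i=0}^{n-1}a_iz^i:\ a_i\in\Z,\ \sum_{i=0}^{n-1}|a_i|\le n\Big\}.
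\]
The first step is the following routine reduction; compare
\cite[Lemma 2]{Var}.

\begin{lem}\label{lemma:reduction}
Let $|x|>1$, and suppose that the pair \eqref{equation:generators} is not
Diophantine. Then for every $A>1$ there are infinitely many $n$ such that
$0<|P(x)|<A^{-n}$ for some $P\in\cP_n$.
\end{lem}

\begin{proof}
Suppose that the conclusion fails for some $A$. Each $\cP_n$ is finite, so
after increasing $A$ we have $|P(x)|\ge A^{-n}$ for all $n\ge1$ and all
$P\in\cP_n$ with $P(x)\ne0$.

Right multiplication by $\g_1^{\pm1}$ or $\g_2^{\pm1}$ changes the top row
$(x^j,b)$ of a matrix to $(x^{j\pm1},b)$ or $(x^j,b\pm x^j)$, respectively.
Hence any $g\in W_l$ has top row $(x^j,x^{-l}P(x))$ with $j\in\Z$ and
$P\in\cP_{3l}$. If $j\ne0$, then $d(g,1)\ge1-|x|^{-1}$. If $j=0$ and $g\ne1$,
then $d(g,1)\ge(|x|A^3)^{-l}$. Thus $d_l\ge D^{-l}$ for some $D>1$.

Choose an integer $q$ with $|x|^q\ge2$. The $2^m$ products
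$\g_2^{e_0}\g_1^q\cdots\g_2^{e_{m-1}}\g_1^q$ with $e_i\in\{0,1\}$ are
distinct, because their top right entries $\sum e_ix^{qi}$ are. So
$|W_l|\ge\max(2,2^{\lfloor l/(q+1)\rfloor})\ge2^{l/(2q+2)}$, and the pair is
Diophantine, a contradiction.
\end{proof}

Countably many annuli of the form
\[
X:=\{x\in\C:\rho^2\le|x|\le T\},\qquad\rho>1,\quad T\ge\max(2,\rho^2),
\]
cover $\{|x|>1\}$, so it suffices to prove the theorem in one of them.
We fix $\rho$ and $T$, together with a number
\begin{equation}\label{equation:B}
B>\max\big(128\,T^3,\ (\rho^2-\rho)^{-1}\big).
\end{equation}
Write the Taylor expansion of a polynomial as
$P(x+t)=\sum_jP_j(x)t^j$. For $1\le k\le n$, we say that $P$ is
\emph{$(n,k)$-flat at $x$} if
\[
|P_j(x)|\le B^{-n}\qquad\text{for }0\le j<k.
\]
Such a point behaves like a root of multiplicity $k$. The larger $k$ is, the
larger the disk on which $P$ is small, and the next proposition says that
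this is offset by the scarcity of such polynomials. It is our substitute for
\cite[Proposition 3]{Var}.

\begin{prp}\label{proposition}
Let $\cQ_{n,k}$ be the set of non-zero $P\in\cP_n$ that are $(n,k)$-flat at
some point of $X$. There is a number $C>1$, independent of $n$ and $k$, such
that $|\cQ_{n,k}|\le C^{n/k}$ for all $1\le k\le n$, and $\cQ_{n,k}$ is empty
when $k>C\sqrt n$.
\end{prp}

We prove this in Section \ref{section:details}, and now derive the theorem
from it.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Given $\alpha>0$, choose $\e\in(0,1)$ with $C\e^\alpha\le1/2$, and put
$A=2B/\e$. Suppose that $x\in X$ and $P\in\cP_n$ satisfy $0<|P(x)|<A^{-n}$.
Let $m=\deg P$, and let $k$ be the least index with $|P_k(x)|>B^{-n}$.
Since $|P_0(x)|<B^{-n}$ and $|P_m(x)|\ge1$, this index exists and
$1\le k\le m<n$. By its definition, $P\in\cQ_{n,k}$.

Let $z_1,\ldots,z_m$ be the roots of $P$, and let $r=\min_i|x-z_i|>0$.
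Comparing the coefficients of $t^k$ in
\[
P(x+t)=P(x)\prod_{i=1}^m\Big(1+\frac t{x-z_i}\Big),
\]
we find
\[
B^{-n}<|P_k(x)|\le\binom mk|P(x)|\,r^{-k}\le(2/A)^nr^{-k}.
\]
That is, $r<\e^{n/k}$.

For each $1\le k\le n$, take the disks of radius $\e^{n/k}$ around the roots
of the polynomials in $\cQ_{n,k}$. By Lemma \ref{lemma:reduction} and the
above, every $x\in X$ for which \eqref{equation:generators} is not
Diophantine lies in such a disk for infinitely many $n$. By Proposition
\ref{proposition}, the $\alpha$-th powers of all the radii add up to at most
\[
\sum_{n=1}^\infty\ \sum_{k\le\min(n,C\sqrt n)}n\,(C\e^\alpha)^{n/k}
\le\sum_{n=1}^\infty n^2\,2^{-\sqrt n/C}<\infty.
\]
So these $x$ form a set of dimension at most $\alpha$, for every $\alpha>0$.
\end{proof}

\section{Counting the flat polynomials}
\label{section:details}

\subsection{}
We first show that an integer polynomial with moderate coefficients cannot be
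too small on a circle centered in $X$, whatever its degree. Since $\rho>1$,
we can fix $c>0$ such that
\begin{equation}\label{equation:c}
\Big(2ck^2\,\frac\rho{\rho-1}\Big)^2<\rho^k\qquad\text{for all }k\ge1.
\end{equation}

\begin{lem}\label{lemma:lower}
Let $k\ge1$ be an integer, $w\in X$ and $0<\delta<\rho^2-\rho$. If $R\ne0$ is
a polynomial with integer coefficients of modulus at most $2ck^2$, then
\[
\max_{|z-w|=\delta}|R(z)|^2\ge\Big(\frac\delta{2T}\Big)^k.
\]
\end{lem}

\begin{proof}
Let $m=\deg R$, and consider
\[
f(z)=\Big(\frac{R(z)}{z^m}\Big)^2\Big(\frac{z-\rho^2/\bar w}{z-w}\Big)^k.
\]
On the Riemann sphere, $f$ has no poles outside the disjoint disks
$|z|\le\rho$ and $|z-w|\le\delta$, nor on their boundaries. Moreover
$f(\infty)\ge1$, as this is the square of the leading coefficient of $R$.

On the circle $|z|=\rho$ we have $z-\rho^2/\bar w=z(\bar w-\bar z)/\bar w$, so
\[
\Big|\frac{z-\rho^2/\bar w}{z-w}\Big|=\frac\rho{|w|}\le\frac1\rho,
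\qquad\text{while}\qquad
\Big|\frac{R(z)}{z^m}\Big|\le2ck^2\sum_{i\ge0}\rho^{-i}.
\]
By \eqref{equation:c}, $|f|<1$ on this circle. The maximum principle therefore
gives a point $z$ with $|z-w|=\delta$ and $|f(z)|\ge1$. At this point $|z|>1$
and $|z-\rho^2/\bar w|\le T+\delta+1\le2T$. Hence
$1\le|R(z)|^2(2T/\delta)^k$.
\end{proof}

\subsection{}
From now on we fix $1\le k\le n$ and write
\[
\delta:=B^{-n/k},\qquad K:=ck^2.
\]
By \eqref{equation:B}, we have $\delta\le1/B<\min(1,\rho^2-\rho)$. The next
lemma says that a flat polynomial is determined by rough knowledge of its
coefficients and of the point where it is flat.

\begin{lem}\label{lemma:unique}
Let $P,Q\in\cP_n$ be $(n,k)$-flat at points $x,w\in X$, respectively. If
$|x-w|\le\delta$ and all coefficients of $P-Q$ have modulus at most $2K$,
then $P=Q$.
\end{lem}

\begin{proof}
If $P(z)=\sum a_iz^i$, the binomial theorem gives
\[
\sum_j2^j|P_j(x)|\le\sum_i|a_i|(|x|+2)^i\le n(2T)^n.
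\]
Since $\delta^k=B^{-n}$, it follows that for $|t|\le2\delta$,
\begin{align*}
|P(x+t)|&\le B^{-n}\sum_{j<k}2^j+\delta^k\sum_{j\ge k}2^j|P_j(x)|\\
&\le B^{-n}\big(2^n+n(2T)^n\big)\le(4T/B)^n.
\end{align*}
The same bound holds for $|Q(w+t)|$. Thus $|P-Q|\le(8T/B)^n$ on the circle
$|z-w|=\delta$. If $P\ne Q$, then Lemma \ref{lemma:lower} yields
\[
(8T/B)^{2n}\ge(\delta/2T)^k\ge(2TB)^{-n}.
\]
This means $B\le128\,T^3$, contrary to \eqref{equation:B}.
\end{proof}

\subsection{}
It remains to count the possible values of the rough data.

\begin{proof}[Proof of Proposition \ref{proposition}]
For each $P=\sum a_iz^i\in\cQ_{n,k}$, choose a point $x_P\in X$ at which $P$
is $(n,k)$-flat, and let $b(P)\in\Z^n$ be the vector obtained by rounding the
numbers $a_i/K$ towards zero. Then $\|b(P)\|_1\le n/K$. The number of vectors
$b\in\Z^n$ with $\|b\|_1\le n/K$ is at most
\[
\sum_{b\in\Z^n}e^{k(n/K-\|b\|_1)}
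=e^{kn/K}\Big(1+\frac2{e^k-1}\Big)^n\le e^{(2+1/c)\,n/k},
\]
where we used $K=ck^2$ and $e^k-1\ge k$.

If $P\ne Q$ and $b(P)=b(Q)$, then the coefficients of $P-Q$ have modulus less
than $2K$, so $|x_P-x_Q|>\delta$ by Lemma \ref{lemma:unique}. By comparing
areas, at most $(3T/\delta)^2=9T^2B^{2n/k}$ points of $X$ can be pairwise more
than $\delta$ apart. As $n/k\ge1$, we conclude that
\[
|\cQ_{n,k}|\le C^{n/k},\qquad\text{where }C:=9T^2B^2e^{2+1/c}.
\]

Finally, the zero polynomial is $(n,k)$-flat at every point. By Lemma
\ref{lemma:unique} with $Q=0$ and $w=x=x_P$, any $P\in\cQ_{n,k}$ has a
coefficient of modulus greater than $2K$. This forces $2ck^2<n$, and hence
$k\le C\sqrt n$.
\end{proof}

\end{document}
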